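\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\title{The Cubic Bound for Untangling Segments by Flips is Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two edges of a straight-line tour or matching cross, they can be replaced by two non-crossing edges on the same four points. In 1981, van Leeuwen and Schoone proved that every sequence of such flips on $n$ segments ends after $O(n^3)$ steps. All known sequences have had at most quadratic length, and a quadratic upper bound has been conjectured. We show that the cubic bound is tight for tours, spanning trees, matchings, and red-blue matchings. For red-blue matchings we also show that the shortest way to remove all crossings may take $\Omega(n^2)$ flips, and that its length is NP-hard to approximate within $n^{2-\varepsilon}$.
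\end{abstract}

\section{Introduction}

Consider a graph with $n$ edges, drawn with straight-line segments on a planar point set in general position. Two segments \emph{cross} if they meet in a single point interior to both. They are then the diagonals of a convex quadrilateral, and a \emph{flip} replaces them by two opposite sides of it. In a perfect matching, either pair of sides may be used. In a tour, a spanning tree, or a \emph{red-blue matching} (where every segment has a red and a blue endpoint), the graph has to keep its type, and this determines the new segments. Flips shorten the graph, so repeated flipping ends in a crossing-free drawing. For tours, this is the familiar uncrossing step of the 2-opt heuristic. The \emph{flip distance} of the graph is the least number of flips needed to make it crossing-free.

For the closely related flips in triangulations, the main quantitative questions have been answered. The flip graph has diameter $O(n^2)$~\cite{lawson}, and Hurtado, Noy, and Urrutia~\cite{hnu} obtained a matching lower bound from the \emph{double chain}. There, a triangulation is encoded by a word of zeros and ones, and a flip exchanges two adjacent letters. Double chains also underlie the proofs that the flip distance between two triangulations is NP-hard to compute~\cite{lubiw} and APX-hard~\cite{pilz}. The case of convex position, left open by Pilz~\cite{pilz}, was recently shown to be NP-hard by Dorfer~\cite{dorfer}.

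For uncrossing flips, even the worst-case number of steps has been unknown. Van Leeuwen and Schoone~\cite{vls} gave the upper bound $O(n^3)$ in 1981. Bonnet and Miltzow~\cite{bm} treated matchings, described sequences of quadratic length, and conjectured that the maximum is $\Theta(n^2)$. To our knowledge, the longest sequences for matchings so far have about $\frac32\binom n2$ flips. They are due to Das et al.~\cite{das}, who also proved the upper bound $\binom n2\frac{n+4}6$ for red-blue matchings with collinear red points. Da Fonseca, Gerard, and Rivier~\cite{longest} showed that the maxima for tours, matchings, and red-blue matchings have the same order of growth. They further proved that a sequence has $O(\tau n^2)$ flips if all but $\tau\ge1$ points are in convex position, and that any sequence contains only $O(n^{8/3})$ distinct flips.

One may also try to choose the flips well. A linear number suffices in convex position~\cite{oda,biniaz}. A quadratic number suffices for uncolored matchings~\cite{bm}, and for red-blue matchings with collinear red points~\cite{das}. For general red-blue matchings, the flip distance has only been known to lie between $\Omega(n)$ and $O(n^3)$ in the worst case, and to be NP-hard to approximate within any constant~\cite{das}. See~\cite{untangling} for an account of the different variants. Exponentially long runs of 2-opt are known~\cite{erv}, but they rely on exchanging edges that do not cross.

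Our main result is that the bound of van Leeuwen and Schoone is tight, which disproves the conjecture of Bonnet and Miltzow. We construct a red-blue matching with $n$ segments that admits $n^3/54$ successive flips, and transfer the bound to tours and trees. The construction also shows that $O(\tau n^2)$ is tight for every $\tau\le n$, and that a sequence can contain $\Omega(n^{5/2})$ distinct flips. We then turn to the flip distance of red-blue matchings. We give the first superlinear lower bound, $n^2/16$, and raise the hardness of approximation from constant factors to $n^{2-\varepsilon}$.

Section~\ref{sec:chain} contains the cubic bound, Section~\ref{sec:forced} the bound on the flip distance, and Section~\ref{sec:reduction} the reduction. For readability, the constructions use collinear points. The appendix explains how to remove the collinearities.

\section{Triple-Chain Constructions}\label{sec:chain}

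We first recall the upper bound, since its proof shows what a long sequence has to achieve.

\begin{theorem}[van Leeuwen, Schoone]\label{thm:upper}
Every flip sequence on $n$ segments has length $O(n^3)$.
\end{theorem}

Lines split the endpoints in $O(n^2)$ ways. Fix one line for each split, and count the intersections between these lines and the segments. A line meets at most as many of the two new segments of a flip as of the two old ones. A line separating the new segments loses two intersections. The count therefore drops with each flip, and it is $O(n^3)$ at the start.

In a sequence of cubic length, the average drop must be constant. The exchanges of adjacent letters in a double chain are this economical, but they stop once the word is sorted. With a third chain, we will be able to reverse the direction of sorting again and again.

\subsection{A Single Sweep}

For positive integers $\alpha$ and $\gamma$, a \emph{triple chain} consists of the blue points
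\[
a_i=(0,-2i)\quad(1\le i\le\alpha),\qquad c_j=(1,j)\quad(1\le j\le\gamma),
\]
and the red points $r_k=(2,2k+1)$, where $k$ runs through an interval of integers. A blue point matched to $r_k$ is said to have \emph{position} $k$. We write a matching as the word of its blue points, ordered by position.

Let $h(b,k)$ be the height at which the segment $br_k$ meets the vertical line with abscissa~$1$. Thus
\begin{equation}\label{eq:height}
h(a_i,k)=k-i+\tfrac12,\qquad h(c_j,k)=j .
\end{equation}
Suppose that $b$ and $b'$ have positions $k$ and $k+1$, and that
\begin{equation}\label{eq:cross}
h(b,k)>h(b',k+1).
\end{equation}
Then the segment of $b$ is above that of $b'$ at abscissa $1$ and below it at abscissa $2$. The two segments cross, and flipping them exchanges the letters $b$ and $b'$.

The letters $a_i$ and $c_j$ form the \emph{block}. It has \emph{offset} $o$ if it occupies the positions $o+1,\dots,o+\alpha+\gamma$. Put $A=a_1\cdots a_\alpha$ and $C=c_1\cdots c_\gamma$.

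\begin{lemma}\label{lem:sweep}
At any offset $o\ge1$, the block $AC$ can be transformed into $CA$ by $\alpha\gamma$ flips. At any offset $o\le-1$, the block $CA$ can be transformed into $AC$ by $\alpha\gamma$ flips.
\end{lemma}
\begin{proof}
Move one word through the other by adjacent exchanges, keeping the order within $A$ and within $C$. Each pair $a_i,c_j$ is exchanged once. At that moment it is preceded in the block by $i-1$ letters of $A$ and $j-1$ letters of $C$. Hence it occupies the positions $o+i+j-1$ and $o+i+j$.

In the first transformation, $a_i$ has the lower of these positions, and
\[
h(a_i,o+i+j-1)=j+o-\tfrac12>j .
\]
In the second, $a_i$ has the higher one, and
\[
h(a_i,o+i+j)=j+o+\tfrac12<j .
\]
In both cases~\eqref{eq:cross} holds.
\end{proof}

We call either transformation a \emph{sweep}.

\subsection{Multiple Sweeps}

By Lemma~\ref{lem:sweep}, shifting the block by two positions is enough to enable $\alpha\gamma$ further flips. A shift by one position uses up just one additional segment.

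\begin{proposition}\label{prop:offsets}
Let $o_1=1,o_2,\dots,o_m$ be nonzero integers of alternating sign, and let
\[
n=\alpha+\gamma+\sum_{\ell=1}^{m-1}|o_{\ell+1}-o_\ell| .
\]
Some red-blue matching with $n$ segments has a flip sequence that performs sweeps at the offsets $o_1,\dots,o_m$, in this order.
\end{proposition}
\begin{proof}
Let $s^-$ be the total decrease and $s^+$ the total increase of the offsets, so that $n=\alpha+\gamma+s^-+s^+$. Add $s^-$ \emph{high} blue points $(0,10n+\ell)$ and $s^+$ \emph{low} blue points $(0,-10n-\ell)$, where $\ell=1,2,\dots$. The initial word consists of the high letters, then $AC$ at offset~$1$, then the low letters. All positions satisfy $|k|\le n+1$.

At abscissa $1$, the segment of a high letter has height at least $4n$, and that of a low letter has height at most $-4n+1$. By~\eqref{eq:height}, the heights in the block are at most $2n+\frac32<4n-1$ in absolute value. So by~\eqref{eq:cross}, a high letter can move to the right past any letter that is not high. Likewise, a low letter can move to the left past any letter that is not low.

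To decrease the offset by one, take the rightmost high letter to the left of the block. Only low letters separate it from the block, so we can move it past them and then past the whole block. To increase the offset by one, do the same with the leftmost low letter to the right of the block. Neither operation changes the order within the block, or the side on which any other letter lies. The additional letters therefore suffice to visit $o_1,\dots,o_m$. As the signs alternate, Lemma~\ref{lem:sweep} applies at each of these offsets.
\end{proof}

\subsection{Tours and Trees}

The following doubling argument is due to da Fonseca, Gerard, and Rivier~\cite{longest}. We repeat it because we also need it for paths.

\begin{lemma}\label{lem:tour}
If a red-blue matching with $n$ segments has a sequence of $f$ flips, then some tour and some spanning path on $3n$ points have sequences of $2f$ flips.
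\end{lemma}
\begin{proof}
Place a copy $r'$ very close to each red point $r$. Replace each segment $rb$ by the path $r\,b\,r'$, and concatenate these paths in any order. Suppose that the next flip of the matching involves $rb$ and $sc$, and that the path reads $\cdots r\,b\,r'\,W\,s\,c\,s'\cdots$. Then $rb$ crosses $cs'$, and $br'$ crosses $sc$. Flipping these two pairs gives first
\[
\cdots r\,c\,s\,\overleftarrow{W}\,r'\,b\,s'\cdots
\qquad\text{and then}\qquad
\cdots r\,c\,r'\,W\,s\,b\,s'\cdots ,
\]
where $\overleftarrow W$ is $W$ reversed. The last path represents the flipped matching. The ends of the path never change, and joining them gives the statement for tours.
\end{proof}

For $n\ge3$, apply Proposition~\ref{prop:offsets} with $m=\lfloor n/6\rfloor+1$ offsets $1,-1,1,-1,\dots$. This leaves $\alpha+\gamma=n-2(m-1)\ge2n/3$ letters for the block, which we split as evenly as possible. The sweeps alone contain
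\[
m\alpha\gamma\ \ge\ \frac{n+1}6\Bigl(\frac{n^2}9-\frac14\Bigr)\ \ge\ \frac{n^3}{54}
\]
flips. A red-blue flip is also a flip of the uncolored matching. Together with Lemma~\ref{lem:tour} and Theorem~\ref{thm:upper}, we obtain our main result.

\begin{theorem}\label{thm:main}
For every $n\ge3$, some red-blue matching with $n$ segments admits a sequence of at least $n^3/54$ flips. The maximum length of a flip sequence on $n$ segments is $\Theta(n^3)$ for red-blue matchings, matchings, tours, and spanning trees.
\end{theorem}

\subsection{Other Choices of the Parameters}

Proposition~\ref{prop:offsets} also bears on the two refined upper bounds of~\cite{longest}.

\begin{corollary}
Let $1\le\tau\le n$. For matchings, red-blue matchings, and tours with $n$ segments and all but at most $\tau$ points in convex position, the maximum length of a flip sequence is $\Theta(\tau n^2)$.
\end{corollary}
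\begin{proof}
The upper bound is proved in~\cite{longest}. For the lower bound, keep the offsets above and take $\gamma=\min\{\tau,\lfloor n/3\rfloor\}$. Then $\alpha\ge n/3$, and there are $\Omega(\tau n^2)$ flips. All points except the $c_j$ have abscissa $0$ or $2$, and the copies in Lemma~\ref{lem:tour} may be given abscissa $2$ as well. Move $(0,y)$ to $(\delta y^2,y)$ and $(2,y)$ to $(2-\delta y^2,y)$. For small $\delta>0$ these points are in convex position, and all crossings persist.
\end{proof}

\begin{corollary}
A flip sequence on $n$ segments can remove $\Omega(n^{5/2})$ distinct pairs of segments.
\end{corollary}
\begin{proof}
Use the offsets $1,-1,2,-2,\dots,D,-D$ with $D=\lfloor\sqrt n/3\rfloor$. They require $2D^2+D-1\le n/3$ additional segments, so we can take $\alpha,\gamma\ge\lfloor n/3\rfloor$. A pair of segments removed in a sweep determines $i$, $j$, and the position $o+i+j$, and hence the offset $o$. All $2D\alpha\gamma$ such pairs are therefore distinct.
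\end{proof}

\section{Forced Flip Sequences}\label{sec:forced}

The sequences of Section~\ref{sec:chain} are long because they pass over better flips. We now build a red-blue matching that never has more than one crossing, so that there is no choice at all. One end of a long segment will run back and forth along a track, and the other end will be replaced after each run.

\subsection{The Track}

For $k\ge1$, the \emph{track} consists of the red points $p_i=(2i-k,0)$, $0\le i\le k$, and the blue points $q_i=(2i-k-1,1)$, $1\le i\le k$. In \emph{state} $i$ it carries the segments $q_\ell p_{\ell-1}$ for $\ell\le i$ and $q_\ell p_\ell$ for $\ell>i$. We call them the \emph{teeth}. The remaining point $p_i$ is matched to a blue point $x$ outside the track.

\begin{lemma}\label{lem:track}
Suppose that $x$ has height greater than $1$ and that all segments $p_ix$ have slopes in $(\frac13,1)$. In state $i<k$, the segment $p_ix$ crosses one tooth and is disjoint from the others, and the flip leads to state $i+1$. In state $k$ it is disjoint from all teeth.
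\end{lemma}
\begin{proof}
The teeth with $\ell\le i$ lie to the left of $p_i$. The segment $p_ix$ passes below $q_{i+1}$ and above $p_{i+1}$, so it crosses $q_{i+1}p_{i+1}$. The later teeth start at horizontal distance $3$ from $p_i$, where the line through $p_i$ and $x$ is already higher than $1$. The flip creates $q_{i+1}p_i$ and $p_{i+1}x$.
\end{proof}

By symmetry, a point $x$ in the upper left drives the track from state $k$ back to state $0$.

\subsection{The Stages}

A \emph{stage} with parameter $\eta\in(0,\frac1{10}]$ consists of the following points.
\[
\begin{array}{lllll}
\text{blue:}& x=(8,4+\eta),& z=(4,2+\eta/2),& t=(8,-8),& t'=(-8,-8),\\[2pt]
\text{red:}& w=(4,0),& v=(5,2),& v'=(6,-2),& v''=(-2,-5).
\end{array}
\]
For $1\le j\le m$, stage $j$ has $\eta=1/(10j)$ and is scaled about the origin $O$ by $L\cdot20^{-j}$, where $L$ is large. For even $j$ it is also reflected in the vertical axis. Of stage $m$ we keep only the point $x$.

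When discussing one stage, we use its own coordinates as listed above, with the track numbered from left to right. We write $p$ for the right end of the track and $x^+$ for the point $x$ of the next stage. Thus $x^+$ has abscissa $-0.4$ and height between $0.2$ and $0.205$. We move $z$ vertically so that it lies strictly between the segments $p_{k-1}x$ and $p_kx$. Then $wz$ crosses $px$ and is disjoint from every other $p_ix$. As $L\to\infty$, this displacement tends to zero and the track shrinks to $O$.

Initially the track is in state $0$, and $p_0$ is matched to the point $x$ of stage $1$. Each stage $j<m$ carries the four \emph{waiting} segments $wz$, $vt$, $v't'$, and $v''x^+$. Once the track has reached its right end, the stage runs through the following rows. In each row, the underlined segments are flipped.
\[
\begin{array}{c|ccccc}
0&\underline{px}&\underline{wz}&vt&v't'&v''x^+\\[2pt]
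1&pz&\underline{wx}&\underline{vt}&v't'&v''x^+\\[2pt]
2&pz&vx&\underline{wt}&\underline{v't'}&v''x^+\\[2pt]
3&pz&vx&v't&\underline{wt'}&\underline{v''x^+}\\[2pt]
4&\underline{pz}&vx&v't&v''t'&\underline{wx^+}\\[2pt]
5&px^+&vx&v't&v''t'&wz
\end{array}
\]
In row $5$, the segment $px^+$ starts the next run along the track. We call the other four segments of that row \emph{spent}.

\begin{lemma}\label{lem:forced}
For sufficiently large $L$, the pair flipped in each step of this process crosses, and all other pairs of segments are disjoint. The final matching is crossing-free.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:track} and the choice of $z$ settle how the segments $p_ix$ meet the teeth and $wz$. The segment $pz$ lies to the right of all teeth. For every other pair we pass to the limit, in which the track is the point $O$ and $z$ lies on $Ox$. This is legitimate because crossing and disjointness are open conditions.

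\emph{Pairs within one row.} The underlined pairs in rows $1$ to $4$ cross, as the coordinates show. The segments $Ox$ and $vt$ are disjoint, since $v$ and $t$ are below the line $Ox$. So are $vt$ and $v't'$, since $v'$ and $t'$ are below the line $vt$. So are $v't'$ and $v''x^+$, since $v''$ and $x^+$ are above the line $v't'$. Every remaining pair is separated by a horizontal or vertical line, which the two segments touch, if at all, in different points.

\emph{Teeth.} Only the segments that start on the track contain $O$. Hence no other segment meets a tooth.

\emph{Later stages.} All later stages lie in the box $B=[-0.4,0.4]^2$, and their waiting segments have height at most $0.11$. In rows $0$ to $4$, only $v''x^+$, $wx^+$, $Ox$, and $Oz\subset Ox$ meet $B$. The first meets it only in $x^+$, and the second has height greater than $0.16$ there. Finally, every point of a later waiting segment has negative abscissa or lies strictly below the line $Ox$, because $\eta$ decreases from stage to stage. So none of these four segments meets a later waiting segment. Row $5$ belongs to the next stage.

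\emph{Earlier stages.} The spent segments of a stage are disjoint from its box $B$, in which the rest of the process takes place.
\end{proof}

The matching has $n=k+1+4(m-1)$ segments. By Lemma~\ref{lem:forced}, its only maximal flip sequence has $km+5(m-1)$ flips. Choosing $m=\lfloor n/8\rfloor+1$ gives $k\ge n/2-1$ and at least $\frac n8(\frac n2+4)-5$ flips.

\begin{theorem}\label{thm:forced}
For every $n\ge10$, there is a red-blue matching with $n$ segments and a single crossing whose flip distance is at least $n^2/16$.
\end{theorem}

This is in contrast with triangulations, where the flip distance is at most the number of crossings between source and target~\cite{hanke}.

\section{The Reduction}\label{sec:reduction}

In~\cite{pilz}, a double chain imposes a quadratic cost on a flip sequence that leaves an edge of a graph uncovered. We use the matching of Theorem~\ref{thm:forced} in the same way, as the cost of an unsatisfied clause. The arrangement of variables, clauses, and penalties follows Das et al.~\cite{das}. We reduce from a problem that de Berg and Khosravi~\cite{sat} proved NP-complete.

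\begin{problem}[\textsc{Planar Monotone 3-SAT}]
The input is a formula in conjunctive normal form. Each clause has at most three literals, either all positive or all negative. A planar rectilinear drawing of its incidence graph is given, with the variables on a horizontal line, the positive clauses above it, and the negative clauses below it. Decide whether the formula is satisfiable.
\end{problem}

\subsection{Gadgets}

A gadget occupies a convex polygon. Some sides of the polygon are input or output \emph{ports}, each with one red and one blue end. Every input port is glued to an output port of a preceding gadget, and shares its two points with it. No port is a segment of the initial matching. A port \emph{fires} when it becomes one.

A \emph{tail} is a point at a small distance $\delta$ outside the polygon, next to the middle third of an input port. We list only the initial segments of each gadget. The ends of its input ports are initially matched in preceding gadgets.

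\subsubsection{Variables}

The polygon has the red corners $(-3,0)$, $(-1,3)$ and the blue corners $(3,0)$, $(1,-3)$. One segment joins $(-3,0)$ to $(3,0)$. A second joins $(-1,3)$ to the blue point $(-1,-1)$, and a third joins $(1,-3)$ to the red point $(1,1)$. The upper output joins $(-1,3)$ to $(3,0)$, and the lower output is the opposite side.

The horizontal segment crosses both vertical ones. One of the two possible flips fires the upper output, and the other fires the lower output. In either case the three segments become disjoint.

\subsubsection{Wires}

A wire is a strip of triangles, each of which is a gadget. A triangle $efg$ with input $ef$ and output $eg$ has one segment, from $g$ to a tail next to the midpoint of $ef$. When $ef$ fires, it crosses this segment. The flip fires $eg$ and matches $f$ to the tail.

A straight corridor can be filled with triangles whose new corners alternate between its two sides. A corridor turns by keeping one corner for several triangles. One side of a wire is red and the other is blue.

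\subsubsection{Splitters}

The polygon has the red corners $(0,0)$, $(4,2)$ and the blue corners $(6,0)$, $(2,2)$. The bottom side is the input and the slanted sides are the outputs. Two vertical segments join $(2,2)$ and $(4,2)$ to the tails $(2,-\delta)$ and $(4,-\delta)$.

A fired input crosses both of them. Flipping it with either one fires the adjacent output and creates a segment from that tail to the far end of the input. This segment crosses the other vertical one. Their flip fires the second output and matches the two tails.

\subsubsection{Conjunctions}

The polygon is the square with the red corners $(0,2)$, $(2,0)$ and the blue corners $(0,0)$, $(2,2)$. The vertical sides are the inputs and the top side is the output. One segment joins the red tail $(-\delta,1)$ to the blue tail $(2+\delta,1)$.

A flip with a fired input moves one end of this segment to the upper end of that input, and matches the freed tail to the lower end. The segment still passes through the other input. The output fires when both inputs have been flipped, in either order.

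\subsubsection{Penalties}

Take the matching of Theorem~\ref{thm:forced} with $K$ segments, at the moment when stage $1$ is in row $2$. In the coordinates of that stage, the polygon is $[-8,8]\times[-8,4]$. The input is its right side, with the blue end $t$ and a red end $(8,4)$. Delete $v$ and $x$, and replace $wt$ by a segment from $w$ to a blue tail $(8+\delta,-2)$.

This gadget is crossing-free, since $v'$ and $t'$ lie below the line through the new segment. When the input fires, a flip restores $wt$ and matches the tail to $(8,4)$, away from everything that follows. The process of Section~\ref{sec:forced} then resumes and forces at least $K^2/16-K$ flips.

\subsection{Analysis}

Scale all gadgets to constant size and place them along a sufficiently enlarged copy of the drawing. Using wires and splitters, connect the upper output of each variable to its positive clauses and the lower output to its negative clauses. At each clause, combine the incoming wires by at most two conjunctions and lead the result into a penalty. Polygons meet only in shared ports and corners.

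Above the variables, every port has its red end on the left when we look in the direction from input to output. Below them, it has its red end on the right. Exchanging the colors of a gadget where necessary, we can therefore glue all ports consistently. The number $g$ of gadgets is polynomial in the size of the formula.

\begin{lemma}\label{lem:gadgets}
For sufficiently small $\delta$, the only pairs of segments that ever meet are the crossing pairs described above.
\end{lemma}
\begin{proof}
Assume inductively that only the described flips have occurred, and count a fired port as a segment of the next gadget. The segments of a gadget lie in its polygon, except for parts that enter a preceding polygon within distance $O(\delta)$ of the shared port. No segment passes through a corner, and each corner is matched once. Moreover, the outputs of a gadget are disjoint from each other.

It remains to consider an output $e$ of a gadget $G$ that is glued to a gadget $G'$. Before $e$ fires, the segments of $G'$ enter the polygon of $G$ only near the middle third of $e$. In every gadget above, the segments keep a distance from this middle third that does not tend to zero with $\delta$. After $e$ has fired, the remaining segments of $G$ keep such a distance from all of $e$. So segments of different gadgets do not meet.
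\end{proof}

Consider a flip sequence that removes all crossings. Each variable fires exactly one output. Call the variable false if this is the upper one, and true otherwise. By Lemma~\ref{lem:gadgets}, a penalty is started if and only if all literals of its clause are false, and once started it must run to its end.

If the formula is satisfiable, we can avoid all penalties. Every other gadget performs at most two flips, so the flip distance is at most $2g$. If the formula is unsatisfiable, the flip distance is at least $K^2/16-K$. The matching has $n\le gK$ segments. Given $\varepsilon>0$, take $K=g^d$ for a sufficiently large constant $d$. The ratio of the two bounds then exceeds $n^{2-\varepsilon}$, and the construction takes polynomial time.

\begin{theorem}
For every constant $\varepsilon\in(0,2)$, it is NP-hard to approximate the flip distance of a red-blue matching with $n$ segments within a factor of $n^{2-\varepsilon}$.
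\end{theorem}

\section{Conclusion}

Removing crossings in an arbitrary order takes $\Theta(n^3)$ flips in the worst case, for tours as well as for trees and matchings. Any better guarantee must therefore come from the choice of the flips.

We have not determined how much this choice can save. For red-blue matchings, the worst-case flip distance now lies between $\Omega(n^2)$ and $O(n^3)$. For tours we know no superlinear lower bound: Lemma~\ref{lem:tour} does not transfer Theorem~\ref{thm:forced}, because the doubled edges offer additional flips. The maximum number of distinct flips in a sequence lies between $\Omega(n^{5/2})$ and $O(n^{8/3})$.

\appendix
\section{Coordinates and General Position}

Our arguments use only two kinds of statements about segments with four distinct endpoints: that they cross, or that they are disjoint. Both kinds survive any sufficiently small displacement of the points. Hence all three constructions can be realized in general position. Convex position is preserved by small displacements as well.

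For the reduction, the displacement has to be computed in polynomial time. In the limit considered in Lemma~\ref{lem:forced}, disjoint segments have distance $\Omega(L\cdot20^{-m}/m^2)$, where the factor $m^{-2}$ comes from the differences between the values of $\eta$. The actual endpoints are within distance $O(k)$ of their limit positions. Thus $L=c\,km^2\,20^m$ suffices for a large constant $c$. A small constant suffices for $\delta$. So all coordinates are rationals with at most $b$ bits, where $b$ is polynomial in the input size.

With such coordinates, every nonzero orientation determinant and every nonzero distance between two segments is at least $2^{-O(b)}$. We may therefore move each point by up to $2^{-c'b}$, for a suitable constant $c'$. As in~\cite{pilz}, we fix the points one at a time, choosing each from a set of candidates. For each of the $2n$ points, take $4n^2$ rational candidates on a parabolic arc within the permitted distance. Fewer than $2n^2$ lines pass through two previously fixed points, and each contains at most two candidates. Some candidate lies on none of them.

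\end{document}
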